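\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\concave}{\mathbf{M_{(2)}}}
\newcommand{\cotype}{\mathbf{C_2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Id}{\hookrightarrow}
\newcommand{\te}{\mathbin{\tilde{\otimes}_\varepsilon}}
\newcommand{\Rad}{\mathrm{Rad}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{Dens}[lemma]{Density Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\begin{document}
\title{\bf Necessary and sufficient conditions for the complex interpolation of tensor products of vector-valued Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
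\maketitle

\begin{abstract}
We characterize the couples $[E_0,E_1]$ and $[F_0,F_1]$ of cotype~$2$ spaces for which
$$
[X_0(E_0)\te Y_0(F_0),X_1(E_1)\te Y_1(F_1)]_\theta
=[X_0(E_0),X_1(E_1)]_\theta\te[Y_0(F_0),Y_1(F_1)]_\theta
$$
holds for all $2$-concave Banach function spaces: their Rademacher averages must interpolate. For arbitrary couples we characterize the equivalence of the two norms. We also find all exponents for which an injective tensor product of any number of $\ell_p$-spaces interpolates. These include a range outside the $2$-concave one.
\end{abstract}

Our subject is the range of validity of the formula
\begin{equation}\label{main}
[X_0(E_0)\te Y_0(F_0),X_1(E_1)\te Y_1(F_1)]_\theta
=[X_0(E_0),X_1(E_1)]_\theta\te[Y_0(F_0),Y_1(F_1)]_\theta .
\end{equation}
All interpolation couples are non-zero, complex and have dense intersection, $0<\theta<1$ is fixed, and $E_\theta:=[E_0,E_1]_\theta$. Let us say that $[E_0,E_1]$ has \emph{cotype~$2$ at $\theta$} if there is a constant $c$ such that for all $n$ and all $u:\ell_2^n\to E_\theta$
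\begin{equation}\label{def}
\norm{u}_{[\Pi_2(\ell_2^n,E_0),\Pi_2(\ell_2^n,E_1)]_\theta}\le c\cdot\ell(u),
\qquad \ell(u):=\EE\Big\|\sum_{k=1}^n g_k\,ue_k\Big\|_{E_\theta}.
\end{equation}
Here $\Pi_2$ denotes the $2$-summing operators and the $g_k$ are independent standard complex Gaussian variables. For $E_0=E_1$ this is the usual cotype~$2$.

\begin{thmA}
For arbitrary couples $[E_0,E_1]$ and $[F_0,F_1]$ the following are equivalent:
\\[4pt]
{\rm(a)} Both couples have cotype~$2$ at $\theta$.
\\
{\rm(b)} For all $2$-concave Banach function spaces $X_0(\mu),X_1(\mu),Y_0(\nu),Y_1(\nu)$, the two sides of \eqref{main} induce equivalent norms on $(X_0(E_0)\cap X_1(E_1))\otimes(Y_0(F_0)\cap Y_1(F_1))$.
\\[4pt]
If $E_0,E_1,F_0,F_1$ have cotype~$2$, these are also equivalent to each of the following:
\\[4pt]
{\rm(c)} For all $2$-concave $X_0,X_1,Y_0,Y_1$, formula \eqref{main} holds algebraically and topologically.
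\\
{\rm(d)} $[\Rad_n(E_0),\Rad_n(E_1)]_\theta=\Rad_n(E_\theta)$ with constants independent of $n$, and the same holds for $[F_0,F_1]$.
\end{thmA}

Defant and Michels \cite{DM}, extending Kouba \cite{Kou}, proved (c) when each couple consists either of two spaces with type~$2$ duals or of one cotype~$2$ space taken twice. Both cases satisfy (d). So do couples of non-commutative $L_p$-spaces and of Hardy spaces with $1\le p\le2$, the endpoint $p=1$ included. On the other hand, cotype~$2$ of all four spaces does not suffice, while for $E_0=E_1$ and $F_0=F_1$ it is necessary (Section~4). We do not know whether (a) implies (c) without the cotype assumption on the endpoints.

The second theorem concerns the function spaces. In it $\ell_\infty$ is to be read as $c_0$. Since $c_0\te Z=c_0(Z)$, a factor which equals $c_0$ at both endpoints has no influence, and we leave such factors out.

\begin{thmB}
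Let $m\ge2$, $1\le p_0^k,p_1^k\le\infty$ and $1/p_\theta^k=(1-\theta)/p_0^k+\theta/p_1^k$ for $k=1,\dots,m$. Assume that $p_0^k\ne p_1^k$ for some $k$, and that $p_0^k=p_1^k=\infty$ for no $k$. Then
\begin{equation}\label{lp}
[\ell_{p_0^1}\te\cdots\te\ell_{p_0^m},\ \ell_{p_1^1}\te\cdots\te\ell_{p_1^m}]_\theta
=\ell_{p_\theta^1}\te\cdots\te\ell_{p_\theta^m}
\end{equation}
holds if and only if $m=2$ and the two couples, written in a suitable order as $[\ell_{p_0},\ell_{p_1}]$ and $[\ell_{q_0},\ell_{q_1}]$, satisfy one of the following:
\\[4pt]
$(1)$ $p_0,p_1,q_0,q_1\le2$.
\\
$(2)$ $2<q_0=q_1<\infty$ and $p_0,p_1<q_0'$.
\end{thmB}

Case (1) is due to Kouba. Case (2) comes from a version of \eqref{main} for $L_p(\mu,E)$ with an arbitrary Banach space $E$ (Proposition~\ref{beyond}). Particular failures of \eqref{lp} for $m=2$ were known from Le Merdy \cite{LM} and Michels \cite{Mi}; see also Pisier's description of $[\LL(\ell_{p_0}),\LL(\ell_{p_1})]^\theta$ in \cite{Pi10}. For $m\ge3$ equal factors, Bayart, Pellegrino and Rueda \cite{BPR} disproved \eqref{lp} when $p_0<m'<p_1$ and asked whether it holds for $p_0,p_1\le m'$. Theorem~B answers this negatively.

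As in \cite{DM}, the proof of Theorem~A goes through the quantity
$$
d_\theta[E_0,E_1]:=\sup_n\norm{\LL(\ell_2^n,E_\theta)\Id[\LL(\ell_2^n,E_0),\LL(\ell_2^n,E_1)]_\theta}.
$$
The sufficiency of (a) combines Kouba's factorization method with the observation that \eqref{def} passes from $E_i$ to $X_i(E_i)$. For the necessity we show that $d_\theta[L_1(E_0),L_2(E_1)]<\infty$ forces $E_\theta$ to have cotype~$2$.

\section*{Preliminaries}

Banach function spaces and the spaces $X(E)$ are understood as in \cite{DM}. For summing operators, type and cotype see \cite{DJT}, and for interpolation see \cite{BL}. We write $E'$ for the dual, $E_\Delta:=E_0\cap E_1$, and $\cotype$, $\concave$ for the cotype~$2$ and $2$-concavity constants. The $\varepsilon_k$ are independent random signs, and $\Rad_n(E)$ is $E^n$ with the norm $(\EE\norm{\sum\varepsilon_kx_k}^2)^{1/2}$. Gaussian and Rademacher cotype~$2$ coincide. If $E$ has cotype~$2$, then the norms $\pi_2(u)$, $\ell(u)$ and $\norm{(ue_k)}_{\Rad_n(E)}$ on $\LL(\ell_2^n,E)$ are equivalent uniformly in $n$ \cite[Chapter~12]{DJT}.

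A $2$-concave function space is order continuous. For order continuous $X_0,X_1$ the couple $[X_0(E_0),X_1(E_1)]$ has dense intersection, and by \cite[13.6]{Cal}
\begin{equation}\label{cal}
[X_0(E_0),X_1(E_1)]_\theta=X_\theta(E_\theta)\quad\text{isometrically},\qquad X_\theta:=X_0^{1-\theta}X_1^\theta .
\end{equation}
Let $\FF[E_0,E_1]$ be Calder\'on's space of bounded analytic functions on the strip $0\le\mathrm{Re}\,\zeta\le1$, and let $\omega_\theta$ be the harmonic measure of $\theta$ on the boundary $\partial$ of the strip. If $\norm{\cdot}_\zeta$ denotes the norm of $E_{\mathrm{Re}\,\zeta}$, then by \cite[4.3.2]{BL}
\begin{equation}\label{harm}
\norm{f(\theta)}_{E_\theta}^2\le\int_\partial\norm{f(\zeta)}_\zeta^2\,d\omega_\theta(\zeta),\qquad f\in\FF[E_0,E_1].
\end{equation}

Given couples $[V_0,V_1]$ and $[W_0,W_1]$, we regard $Z_i:=V_i\te W_i$ as spaces of bilinear forms on $(V_0'\cap V_1')\times(W_0'\cap W_1')$, and put $Z_\theta:=[Z_0,Z_1]_\theta$. One always has
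$$
\norm{z}_{V_\theta\otimes_\varepsilon W_\theta}\le\norm{z}_{Z_\theta},\qquad z\in V_\Delta\otimes W_\Delta .
$$
Indeed, by multilinear interpolation $|\langle x'\otimes y',z\rangle|\le\norm{z}_{Z_\theta}$ for $x',y'$ in the unit balls of $[V_0',V_1']_\theta$ and $[W_0',W_1']_\theta$. By the duality theorem \cite[4.5.1]{BL}, a functional in the open unit ball of $V_\theta'$ is the derivative at $\theta$ of an analytic function, whose vertical difference quotients exhibit it as a pointwise limit on $V_\Delta$ of such $x'$. The same holds for $W_\theta'$.

Hence $Z_\theta=V_\theta\te W_\theta$ if and only if $V_\Delta\otimes W_\Delta$ is dense in $Z_\theta$ and, for some $K$,
\begin{equation}\label{normf}
\norm{z}_{Z_\theta}\le K\norm{z}_{V_\theta\otimes_\varepsilon W_\theta},\qquad z\in V_\Delta\otimes W_\Delta .
\end{equation}
Inequality \eqref{normf} passes to retracts of the two couples, with a constant controlled by the norms of the embeddings and projections.

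\section{The Hilbert space case}

\begin{prop}\label{hilbert}
A couple $[E_0,E_1]$ has cotype~$2$ at $\theta$ if and only if $E_\theta$ has cotype~$2$ and $d_\theta[E_0,E_1]<\infty$.
\end{prop}

The estimate of $d_\theta$ below is a variant for infinite-dimensional couples of Kouba's argument \cite[2.3, 3.4]{Kou}, which in turn builds on work of Pisier. It uses the Wiener--Masani theorem \cite[Lecture~XI]{He}, transferred to the strip: if $\rho$ is a measurable matrix function on $\partial$ with $\delta I\le\rho\le\delta^{-1}I$ for some $\delta>0$, then $\rho=aa^*$ a.e.\ for a matrix function $a$ such that $a$ and $a^{-1}$ are bounded and analytic.

\begin{proof}
Suppose that $E_\theta$ has cotype~$2$ and $d_\theta[E_0,E_1]<\infty$. By Pietsch's theorem every $u:\ell_2^n\to E_\theta$ is of the form $Ta$, where $\norm{T}\le1$ and the $n\times n$ matrix $a$ has Hilbert--Schmidt norm $\norm{a}_2\le\pi_2(u)$. The map $S\mapsto Sa$ from $\LL(\ell_2^n,E_i)$ to $\Pi_2(\ell_2^n,E_i)$ has norm at most $\norm{a}_2$. So the left side of \eqref{def} is at most $d_\theta[E_0,E_1]\,\pi_2(u)\le c\,\ell(u)$.

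Conversely, assume \eqref{def}. Interpolating the contractions $u\mapsto(ue_k)$ from $\Pi_2(\ell_2^n,E_i)$ to $\ell_2^n(E_i)$ gives $(\sum\norm{ue_k}_{E_\theta}^2)^{1/2}\le c\,\ell(u)$. Thus $E_\theta$ has cotype~$2$.

Now let $T:\ell_2^n\to E_\theta$ with $\norm{T}\le1$. Let $\FF_T$ be the convex set of all $f\in\FF[\LL(\ell_2^n,E_0),\LL(\ell_2^n,E_1)]$ with $f(\theta)=T$. Let $\mathcal N$ be the set of probability measures on $\partial\times\{h\in\ell_2^n:\norm{h}=1\}$ with first marginal $\omega_\theta$; it is convex and narrowly compact. The function
$$
\Phi(f,\nu):=\int\norm{f(\zeta)h}_\zeta^2\,d\nu(\zeta,h)
$$
is convex in $f$, and affine and continuous in $\nu$. A measurable choice of norming vectors gives $\max_\nu\Phi(f,\nu)=\int\norm{f(\zeta)}_\zeta^2\,d\omega_\theta$. By \eqref{harm} and Ky Fan's minimax theorem, the squared interpolation norm of $T$ is at most $\sup_\nu\inf_f\Phi(f,\nu)$.

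Fix $\nu\in\mathcal N$, with disintegration $(\nu_\zeta)_{\zeta\in\partial}$, and $\delta>0$. Factor
$$
\int hh^*\,d\nu_\zeta(h)+\frac{\delta}{n}I=a(\zeta)a(\zeta)^*
$$
by the Wiener--Masani theorem. The left side has trace $1+\delta$, so $\ell(Ta(\theta))\le\norm{a(\theta)}_2\le\sqrt{1+\delta}$. By \eqref{def} there is $v\in\FF[\Pi_2(\ell_2^n,E_0),\Pi_2(\ell_2^n,E_1)]$ with $v(\theta)=Ta(\theta)$ and $\pi_2(v(\zeta))\le c(1+\delta)$ on $\partial$. The vectors $a(\zeta)^{-1}h$ have covariance at most $I$ with respect to $\nu_\zeta$. Therefore, for almost all $\zeta$,
$$
\int\norm{v(\zeta)a(\zeta)^{-1}h}_\zeta^2\,d\nu_\zeta(h)\le\pi_2(v(\zeta))^2\le c^2(1+\delta)^2 .
$$
Map the strip onto the disc, with $\theta\mapsto0$, and dilate $a^{-1}$. This yields uniformly bounded analytic functions $b_k$, continuous on the closed strip, with $b_k(\theta)=a(\theta)^{-1}$ and $b_k\to a^{-1}$ a.e.\ on $\partial$. Then $vb_k\in\FF_T$, and $\lim_k\Phi(vb_k,\nu)\le c^2(1+\delta)^2$ by dominated convergence. Hence $d_\theta[E_0,E_1]\le c$.
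\end{proof}

The advantage of \eqref{def} is that it passes directly to vector-valued function spaces.

\begin{lemma}\label{stable}
If $[E_0,E_1]$ satisfies \eqref{def} and $X_0,X_1$ are $2$-concave, then $[X_0(E_0),X_1(E_1)]$ satisfies \eqref{def} with the constant $c\cdot\concave(X_0)^{1-\theta}\concave(X_1)^\theta$.
\end{lemma}

\begin{proof}
Identify operators $u:\ell_2^n\to X_i(E_i)$ with operator-valued functions $u(\cdot)$. If $(h_k)$ has weak $\ell_2$-norm at most $1$, then
$$
\Big(\sum_k\norm{uh_k}_{X_i(E_i)}^2\Big)^{1/2}
\le\concave(X_i)\Big\|\Big(\sum_k\norm{u(\cdot)h_k}_{E_i}^2\Big)^{1/2}\Big\|_{X_i}
\le\concave(X_i)\norm{\pi_2(u(\cdot))}_{X_i}.
$$
So $X_i(\Pi_2(\ell_2^n,E_i))\Id\Pi_2(\ell_2^n,X_i(E_i))$ has norm at most $\concave(X_i)$. Now interpolate, and use \eqref{cal} and then \eqref{def} pointwise. For $u:\ell_2^n\to X_\theta(E_\theta)$ this gives
$$
\norm{u}_{[\Pi_2(\ell_2^n,X_0(E_0)),\Pi_2(\ell_2^n,X_1(E_1))]_\theta}
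\le c\cdot\concave(X_0)^{1-\theta}\concave(X_1)^\theta\,\norm{\ell(u(\cdot))}_{X_\theta}.
$$
Finally, $\norm{\ell(u(\cdot))}_{X_\theta}\le\ell(u)$ by the triangle inequality in $X_\theta$.
\end{proof}

\section{The general case and the density lemma}

We use Pisier's factorization theorem \cite[4.1]{Pi86} in the following form. If $V,W$ have cotype~$2$ and $z\in V\otimes W$, there are $R:\ell_2^n\to V$ and $S:\ell_2^n\to W$ with
\begin{equation}\label{pisier}
z=\sum_{k=1}^nRe_k\otimes Se_k,\qquad \norm{R}\norm{S}\le C\norm{z}_{V\otimes_\varepsilon W},
\end{equation}
where $C$ depends only on $\cotype(V)$ and $\cotype(W)$. The next step is the splitting argument of \cite[Section~3]{DM}.

\begin{prop}\label{suff}
If $[V_0,V_1]$ and $[W_0,W_1]$ have cotype~$2$ at $\theta$, then \eqref{normf} holds.
\end{prop}

\begin{proof}
By Proposition~\ref{hilbert} we may apply \eqref{pisier} in $V_\theta\otimes W_\theta$. The bilinear map $(R,S)\mapsto\sum Re_k\otimes Se_k$ from $\LL(\ell_2^n,V_i)\times\LL(\ell_2^n,W_i)$ to $Z_i$ is contractive for $i=0,1$. By bilinear interpolation $\norm{z}_{Z_\theta}\le d_\theta[V_0,V_1]\,d_\theta[W_0,W_1]\,\norm{R}\norm{S}$.
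\end{proof}

A subspace which is dense in both spaces of a couple need not be dense in the interpolation space. The passage to the completed tensor products therefore needs an argument.

\begin{Dens}\label{density}
If $V_0,V_1,W_0,W_1$ have cotype~$2$, then $V_\Delta\otimes W_\Delta$ is dense in $Z_0\cap Z_1$, and hence in $Z_\theta$.
\end{Dens}

\begin{proof}
Let $z\in Z_0\cap Z_1$ and fix $i$. Write $z$ as an absolutely convergent series of elements of $V_i\otimes_\varepsilon W_i$, and factor the terms as in \eqref{pisier} with $\norm{R_j}=\norm{S_j}$. Then $\sum_j\norm{R_j}^2<\infty$, so the $R_j$ add up to a bounded operator from a Hilbertian direct sum into $V_i$. Its range $H_i$, with the quotient norm, is a Hilbert space continuously embedded in $V_i$. Since also $\sum_j\norm{S_j}^2<\infty$, we have $z\in H_i\te W_i$.

As an operator $W_i'\to H_i$, the tensor $z$ is weak$^*$-to-weak continuous, and it maps the weak$^*$-dense subspace $W_0'\cap W_1'$ into $H_0\cap H_1$. We may therefore replace $H_i$ by the closure of $H_0\cap H_1$ in $H_i$.

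Apply the spectral theorem to the positive operator which represents the scalar product of $H_0$ on the Hilbert space $H_0\cap H_1$. It splits $H_0\cap H_1$ into subspaces, orthogonal for both scalar products, on each of which the two norms are proportional up to a factor~$2$. Consider the net of operators $P$ which act as $H_0$-orthogonal projections of finite rank on finitely many of these subspaces and vanish on the others. They have norm at most $2$ on $H_0$ and on $H_1$, and converge strongly to the identity on both. Hence $(P\otimes\id)z\to z$ in $Z_0$ and in $Z_1$.

Each $P$ is a finite sum $\sum\varphi_k\otimes h_k$ with $h_k\in H_0\cap H_1$ and $\varphi_k$ continuous for both norms. So $(P\otimes\id)z=\sum h_k\otimes(\varphi_k\otimes\id)z$ belongs to $V_\Delta\otimes W_\Delta$.
\end{proof}

\section{The necessity of cotype 2}

\begin{prop}\label{nec}
If $d_\theta[L_1(E_0),L_2(E_1)]<\infty$, where $L_p=L_p[0,1]$, then $E_\theta$ has cotype~$2$.
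\end{prop}

We first construct test operators, with a free exponent $s$ for later use. They carry rare large values on many scales. This idea is modelled on the known random vectors with infinite second moment which satisfy the central limit theorem (see \cite[Chapter~10]{LT}).

Let $1<s\le2$, let $M\ge2$ and $J\ge1$ be integers, and put $n:=M^J$. The arcs $I_j:=[M^{-j},2M^{-j})$ of $\mathbb T=\R/\mathbb Z$ are disjoint. Define
$$
\psi:=\sum_{j=1}^JM^{j/s}\chi_{I_j},\qquad\psi_k(t):=\psi(t-k/n),\quad k=1,\dots,n,
$$
so that $\int\psi^s=J$. Let $\eta_1,\dots,\eta_n$ be independent copies, on a probability space $\Omega$, of a variable $\eta$ with finitely many values in $E_\Delta$. For $h\in\C^n$ define a function on $\mathbb T\times\Omega$ by
\begin{equation}\label{test}
Th:=\sum_{k=1}^nw_k(t)\,\eta_k,\qquad w_k(t):=h_k\psi_k(t).
\end{equation}
Let $w^+(t)$ be the part of $w(t)$ formed by the entries of modulus greater than $1$. If $1\le p<s$ and $\norm{h}_s\le1$, summing a geometric series gives
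\begin{equation}\label{large}
\int\norm{w^+(t)}_2^p\,dt\le\sum_k|h_k|^p\sum_{j:\,M^{-j}<|h_k|^s}M^{-j(1-p/s)}\le\frac1{1-2^{p/s-1}}=:c_{p,s}^p .
\end{equation}

\begin{lemma}\label{lower}
With $1/p=1-\theta+\theta/s$,
$$
\norm{T}_{[\LL(\ell_s^n,L_1(E_0)),\LL(\ell_s^n,L_s(E_1))]_\theta}\ge J^{\theta/s}\norm{\eta}_{L_p(E_\theta)}.
$$
\end{lemma}

\begin{proof}
Put $\Psi(S):=(n^{-1}\psi_k^{s-1}Se_k)_{k\le n}$. By H\"older's inequality, $\Psi$ maps $\LL(\ell_s^n,L_s(E_1))$ into $\ell_1^n(L_1(\mathbb T,L_s(\Omega,E_1)))$ with norm at most $\norm{\psi^{s-1}}_{s'}=J^{1/s'}$.

Next let $S:\ell_s^n\to L_1(E_0)$, and fix $j$. The indices split into $n/M^j$ residue classes $\sigma$ modulo $n/M^j$. Each has $M^j$ elements, and the arcs $I_j+k/n$, $k\in\sigma$, are disjoint. Thus
$$
\sum_{k\in\sigma}\int_{(I_j+k/n)\times\Omega}\norm{Se_k}
\le\int\max_{k\in\sigma}\norm{Se_k}
\le\EE\Big\|S\sum_{k\in\sigma}\varepsilon_ke_k\Big\|_{L_1(E_0)}\le M^{j/s}\norm{S}.
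$$
Multiply by $n^{-1}M^{j/s'}$ and sum over $\sigma$ and $j$. We find that $\Psi$ maps $\LL(\ell_s^n,L_1(E_0))$ into $\ell_1^n(L_1(\mathbb T,L_1(\Omega,E_0)))$ with norm at most $J$.

By \eqref{cal} the interpolated map goes into $\ell_1^n(L_1(\mathbb T,L_p(\Omega,E_\theta)))$, with norm at most $J^{1-\theta/s}$. In this space $\Psi(T)$ has norm $J\norm{\eta}_{L_p(E_\theta)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nec}]
Let $K:=d_\theta[L_1(E_0),L_2(E_1)]$, $s:=2$ and $1/p:=1-\theta/2$. We identify $\mathbb T\times\Omega$ with $[0,1]$ as a measure space, and all norms of vectors are taken in $E_\theta$. Choose finitely many non-zero $x_l\in E_\Delta$ with $\sum\norm{x_l}^2=1$, and put $\lambda:=(\EE\norm{\sum g_lx_l}^2)^{1/2}$. It suffices to bound $\lambda$ from below in terms of $K$ and $\theta$.

Let $\xi$ take each of the four values $\pm x_l/\norm{x_l}$, $\pm\mathrm{i}x_l/\norm{x_l}$ with probability $\norm{x_l}^2/4$, and let $\xi_k$ be independent copies of $\xi$. For finite complex sequences $w$ set
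$$
N(w):=\Big\|\sum_kw_k\xi_k\Big\|_{L_p(E_\theta)},\qquad\Lambda:=\sup_{\norm{w}_2=1}N(w).
$$
Then $1\le\Lambda<\infty$, because $\norm{\xi}=1$ and $\xi$ lies in a finite-dimensional space.

If $\norm{w}_2=1$, then $\sum w_k\xi_k$ has the same covariance as $\sum g_lx_l$. By the finite-dimensional Lindeberg theorem and $p<2$, there is $0<\kappa<1$ such that $N(w)\le2\lambda$ whenever $\norm{w}_2=1$ and $\norm{w}_\infty\le\kappa$. Appending entries to $w$ does not decrease $N(w)$, so
\begin{equation}\label{clt}
N(w)\le2\lambda\max(1,\norm{w}_2)\qquad\text{whenever }\norm{w}_\infty\le\kappa .
\end{equation}
Choose $v$ with $\norm{v}_2=1$ and $N(v)\ge\Lambda/2$, and put $\eta:=\sum v_k\xi_k$. Then $\norm{\sum w_k\eta_k}_{L_p(E_\theta)}=N(w\otimes v)$. This is at most $\Lambda\norm{w}_2$, and it also obeys the bound \eqref{clt}.

Form $T$ as in \eqref{test} with $M\ge\kappa^{-2}$, and let $\norm{h}_2\le1$. Split $w(t)=w^+(t)+w^0(t)+w^-(t)$ according to whether the modulus of an entry lies in $(1,\infty)$, $(\kappa,1]$ or $[0,\kappa]$. For each $k$ at most one $j$ satisfies $\kappa<|h_k|M^{j/2}\le1$, so $\int\norm{w^0(t)}_2^2\,dt\le1$. Also $\int\norm{w^-(t)}_2^2\,dt\le J$. Together with \eqref{large} this gives
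$$
\norm{T:\ell_2^n\to L_p(E_\theta)}\le(c_{p,2}+1)\Lambda+2\lambda(1+\sqrt J).
$$
By Lemma~\ref{lower},
$$
J^{\theta/2}\Lambda/2\le K\big((c_{p,2}+1)\Lambda+2\lambda(1+\sqrt J)\big).
$$
Take for $J$ the least integer with $J^{\theta/2}\ge2K(c_{p,2}+2)$. Then $1\le\Lambda\le2\lambda(1+\sqrt J)$, and $J$ depends only on $K$ and $\theta$.
\end{proof}

\section{The proof of Theorem A}

The implication (a)$\Rightarrow$(b) follows from Lemma~\ref{stable} and Proposition~\ref{suff}.

For (b)$\Rightarrow$(a) take $X_0=L_1$, $X_1=L_2$ and $Y_0=Y_1=\ell_2$. A vector $y\in F_\Delta$ and a functional $y'\in(F_0+F_1)'$ with $y'(y)=1$ exhibit $[\ell_2^n,\ell_2^n]$ as a retract of $[\ell_2(F_0),\ell_2(F_1)]$, uniformly in $n$. Hence $d_\theta[L_1(E_0),L_2(E_1)]<\infty$. By Proposition~\ref{nec}, $E_\theta$ has cotype~$2$. The constant functions form a retract, so also $d_\theta[E_0,E_1]<\infty$, and Proposition~\ref{hilbert} applies. The couple $[F_0,F_1]$ is treated symmetrically.

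Now let the four spaces have cotype~$2$. By Lemma~\ref{stable} for trivial couples, so do $X_i(E_i)$ and $Y_i(F_i)$. Thus (b)$\Leftrightarrow$(c) by the Density Lemma.

Finally, the left side of \eqref{def} is now uniformly equivalent to the norm of $[\Rad_n(E_0),\Rad_n(E_1)]_\theta$, which always dominates that of $\Rad_n(E_\theta)$. Rademacher averages are dominated by Gaussian ones, so (d) implies (a). If (a) holds, then $E_\theta$ has cotype~$2$, the two averages are equivalent in $E_\theta$, and (d) follows. \qed

\begin{cor}
{\rm(i)} For $E_0=E_1=E$ and $F_0=F_1=F$, formula \eqref{main} holds for all $2$-concave $X_i,Y_i$ if and only if $E$ and $F$ have cotype~$2$.
\\
{\rm(ii)} Formula \eqref{main} holds for all $2$-concave $X_i,Y_i$ if each of the two couples is of one of the following kinds: a cotype~$2$ space taken twice; two spaces with type~$2$ duals; non-commutative spaces $[L_{p_0}(\mathcal M),L_{p_1}(\mathcal M)]$ over a semifinite von Neumann algebra; Hardy spaces $[H^{p_0},H^{p_1}]$ on the disc. Here $1\le p_0,p_1\le2$.
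\\
{\rm(iii)} There are subspaces $E_0,E_1$ of $\ell_1$, forming a couple, for which \eqref{main} fails with $X_0=L_1$, $X_1=L_2$, $Y_0=Y_1=\ell_2$ and $F_0=F_1=\C$.
\end{cor}

\begin{proof}
(i) is immediate from Theorem~A.

(ii) All these spaces have cotype~$2$, so we check (d). If the duals have type~$2$, the Rademacher projections are uniformly bounded on both spaces $L_2(E_i)$, which gives (d).

By the non-commutative Khinchine inequality \cite{LPP}, $\Rad_n(L_p(\mathcal M))$ is for $1\le p\le2$ uniformly equivalent to the sum of the first column and the first row of $L_p(M_n\otimes\mathcal M)$. Columns and rows are complemented simultaneously for all $p$, hence they interpolate. Lifting the two summands separately gives (d).

For Hardy spaces, $\Rad_n(H^p)=H^p(\ell_2^n)$ uniformly in $n$. An element of this space is the product of a scalar outer function of the same norm and a function in the unit ball of $H^\infty(\ell_2^n)$. So (d) reduces to the classical formula $[H^{p_0},H^{p_1}]_\theta=H^{p_\theta}$, as in \cite[Section~3]{Pi92}.

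(iii) Garling and Montgomery-Smith \cite{GMS} constructed a couple of spaces isometric to $\ell_1$ whose interpolation spaces contain $c_0$. Replace the two spaces by the closures of their intersection, and apply Proposition~\ref{nec}.
\end{proof}

For $[\mathcal S_1,\mathcal S_2]$, the finiteness of $d_\theta$ is due to Junge (see \cite{DM}).

Condition \eqref{def} does not force the endpoints to have cotype~$2$. Let $G\subset\ell_2$ be a continuously embedded copy of $c_0$, let $E_0=L_2(\R_+,\ell_2)$, and let $E_1$ consist of all $f$ in the Sobolev space $W^{1,2}(\R_+,\ell_2)$ with $f(0)\in G$. Then $E_1$ contains $c_0$ and lies between $W_0^{1,2}$ and $W^{1,2}$. For $\theta<1/2$ one has $[L_2,W_0^{1,2}]_\theta=[L_2,W^{1,2}]_\theta$, so $[E_0,E_1]$ inherits \eqref{def} from the Hilbert couple $[L_2,W_0^{1,2}]$.

\section{The case of exponents below the type}

If the exponents stay strictly below the type of $F'$, no cotype~$2$ assumption is needed. The use of Maurey's factorization theorem for such formulas goes back to Pisier \cite{Pi90}.

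\begin{prop}\label{beyond}
Let $E$ be any Banach space, let $F'$ have type $s\in(1,2]$, and let $1\le p_0,p_1<s$. Then, with $1/p=(1-\theta)/p_0+\theta/p_1$,
$$
[L_{p_0}(\mu,E)\te F,\ L_{p_1}(\mu,E)\te F]_\theta=L_p(\mu,E)\te F .
$$
\end{prop}

\begin{proof}
Averaging operators over finitely many disjoint sets $A_k$ of finite measure converge strongly to the identity on both spaces $L_{p_i}(\mu,E)$. Hence the finite sums $z=\sum\chi_{A_k}\otimes z_k$ with $z_k\in E\otimes F$ are dense in the intersection of the two tensor products. It suffices to prove \eqref{normf} for such $z$. Let $T:F'\to L_p(\mu,E)$ be the associated operator, and fix $\max(p_0,p_1)<r<s$.

Take independent variables $\xi_j$ with $\mathbb P(\xi_j\le u)=\exp(-u^{-r})$. Then $\EE\xi_1<\infty$, and $\max_jc_j\xi_j$ is distributed like $\norm{c}_r\xi_1$ for $c_j\ge0$. If $\sum\norm{y_j'}^r=1$, we get
\begin{align*}
\EE\xi_1\cdot\Big\|\Big(\sum_j\norm{Ty_j'(\cdot)}_E^r\Big)^{1/r}\Big\|_p
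&\le\EE\Big\|T\sum_j\varepsilon_j\xi_jy_j'\Big\|\\
&\le C\norm{T}\,\EE\Big(\sum_j\xi_j^s\norm{y_j'}^s\Big)^{1/s}\le C'\norm{T}.
\end{align*}
For the last step note that $\sum_j\mathbb P(\xi_j\norm{y_j'}>u)\le u^{-r}$. So the terms $\xi_j\norm{y_j'}$ exceeding $1$ have expected sum at most $r/(r-1)$, and the $s$-th powers of the others have expected sum at most $s/(s-r)$.

Maurey's theorem \cite[Th\'eor\`eme~2]{Mau} states the following. If a family $(f_\alpha)$ in $L_p$ satisfies $\norm{(\sum|c_\alpha f_\alpha|^r)^{1/r}}_p\le\norm{c}_r$ for all finitely supported $c$, then there is $g\ge0$ with $\norm{g}_t\le1$, $1/t=1/p-1/r$, and $\norm{f_\alpha/g}_r\le1$ for all $\alpha$. Apply it to the functions $\norm{Ty'(\cdot)}_E$, $\norm{y'}\le1$, on the measure space with atoms $A_k$. We obtain a simple function $g$ with $\norm{g^{-1}T:F'\to L_r(\mu,E)}\le C''\norm{T}$, where $0/0=0$.

Put $1/t_i:=1/p_i-1/r$ and
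$$
f(\zeta):=g^{\,t((1-\zeta)/t_0+\zeta/t_1)-1}\,z .
$$
Then $f(\theta)=z$. By H\"older's inequality, $f(\zeta)$ has norm at most $C''\norm{T}$ in $L_{p_i}(\mu,E)\otimes_\varepsilon F$ for $\mathrm{Re}\,\zeta=i$.
\end{proof}

\section{The proof of Theorem B}

Case (1) is contained in Theorem~A, and case (2) in Proposition~\ref{beyond} with $E=\C$ and $F=\ell_{q_0}$. For the converse assume \eqref{lp}, at first with $m=2$.

Put $P_i=(a_i,b_i):=(1/p_i,1/q_i)$ for $i=0,1,\theta$. Then $P_0\ne P_1$, and both coordinates are positive on the open segment between these points. For a real $n\times N$ matrix $A$ and $P=(a,b)$, let $\norm{A}_P$ be its norm in $\ell_{1/a}^n\otimes_\varepsilon\ell_{1/b}^N$. Let $\norm{A}_P^*$ be the dual norm, which is the norm of $\ell_{1/(1-a)}^n\otimes_\pi\ell_{1/(1-b)}^N$. Interpolating the functional defined by $A$ and evaluating it at $A$, we obtain
\begin{equation}\label{star}
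\norm{A}_2^2\le K\,\norm{A}_{P_\theta}\,(\norm{A}_{P_0}^*)^{1-\theta}(\norm{A}_{P_1}^*)^\theta
\end{equation}
with $K$ independent of $A$. We test this inequality on several matrices. Constants $C$ may depend on $K$, $\theta$ and the exponents.

By Chevet's inequality \cite[3.20]{LT}, a matrix of independent random signs satisfies, for $a,b>0$,
\begin{equation}\label{chevet}
\EE\norm{A}_{(a,b)}\le C\,\Theta(a,b),\qquad
\Theta(a,b):=\max(n^a,\,N^b,\,n^aN^{b-1/2},\,n^{a-1/2}N^b).
\end{equation}

\medskip\noindent\emph{Step 1: Sign matrices.}
Let $A$ be any matrix of signs. Decomposing it into rows gives $\norm{A}_P^*\le nN^{1-b}$. The representation $A=\EE(A\varepsilon\otimes\varepsilon)$ gives $\norm{A}_P^*\le C\sqrt{N\log2n}\;n^{1-a}N^{1-b}$. Together with the transposed estimates,
$$
\norm{A}_P^*\le C\sqrt{\log 2nN}\;nN/\Theta(P).
$$
Let $\alpha,\beta>0$, $n=\lceil e^{\alpha t}\rceil$, $N=\lceil e^{\beta t}\rceil$ and $t\to\infty$. Then \eqref{star} and \eqref{chevet} show that the convex function $\varphi:=\lim t^{-1}\log\Theta$ satisfies $\varphi(P_\theta)\ge(1-\theta)\varphi(P_0)+\theta\varphi(P_1)$. So $\varphi$ is affine on the segment $[P_0,P_1]$. With $\tilde a:=\min(a,\frac12)$ and $\tilde b:=\min(b,\frac12)$,
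$$
\varphi(a,b)=\alpha(a-\tfrac12)_++\beta(b-\tfrac12)_++\max(\alpha\tilde a,\beta\tilde b).
$$

Suppose that $a-\frac12$ took both signs on the segment. For large $\beta$ we would have $\varphi=\alpha(a-\frac12)_++\beta b$ near the crossing point, and this is not affine. The same applies to $b$. Hence $\tilde a$, $\tilde b$ and $\max(\alpha\tilde a,\beta\tilde b)$ are affine on the segment. Choose $\alpha,\beta$ with $\alpha\tilde a=\beta\tilde b$ at $P_\theta$. Then this equality holds on the whole segment.

Up to exchanging the factors, and exchanging the endpoints together with $\theta$ and $1-\theta$, we are therefore in case (1) or in one of the following situations:
\\[4pt]
(I) $P_0,P_1\in[0,\frac12]^2$ and $P_i=t_iP_\theta$ with $t_0<1<t_1$.
\\
(II) $0<b_0=b_1=:b<\frac12\le a_1<a_0$.
\\[4pt]
It remains to exclude (I), and to show that $a_1+b>1$ in (II), which is case (2).

\medskip\noindent\emph{Step 2: Products of sign matrices exclude} (I).
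Let $n=\lceil r^{1/(2a_\theta)}\rceil$ and $N=\lceil r^{1/(2b_\theta)}\rceil$. Put $A=UV^t$, where $U$ and $V$ are independent random sign matrices of sizes $n\times r$ and $N\times r$. Then $\EE\norm{A}_2^2=nNr$ and $\EE\norm{A}_2^4\le3(nNr)^2$. By the Paley--Zygmund inequality, $\norm{A}_2^2\ge nNr/2$ with probability at least $1/12$. By \eqref{chevet} and Markov's inequality we can fix such an $A$ with
$$
\norm{A}_{P_\theta}\le\norm{U}_{(a_\theta,1/2)}\norm{V}_{(b_\theta,1/2)}\le Cr .
$$
Decomposing $A$ into rows, and into its $r$ summands of rank one, we find
\begin{align*}
\norm{A}_{P_0}^*&\le n^{1/2}N^{1/2-b_0}\norm{A}_2\le(nN)^{1/2}r^{-t_0/2}\norm{A}_2,\\
\norm{A}_{P_1}^*&\le rn^{1-a_1}N^{1-b_1}\le nNr^{1-t_1}.
\end{align*}
Since $(1-\theta)t_0+\theta t_1=1$, inequality \eqref{star} gives $r^{\theta(t_1-1)/2}\le C$. This is false for large $r$.

\medskip\noindent\emph{Step 3: Graphs of large girth exclude} (II) \emph{with $a_\theta+b<1$.}
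For all $d_1,d_2\ge2$ there are finite bipartite graphs of arbitrarily large girth whose left vertices have degree $d_1$ and whose right vertices have degree $d_2$ \cite{FLSUW}. Let $A$ be the $0$--$1$ matrix of such a graph, with the left vertices as rows, and let $e=\norm{A}_2^2$ be the number of edges. Decomposition into columns and into rows gives $\norm{A}_{P_0}^*\le e/d_2^{a_0}$ and $\norm{A}_{P_1}^*\le e/d_1^{b}$. We claim that for sufficiently large girth
\begin{equation}\label{girth}
\norm{A}_{P_\theta}\le d_1^b+d_2^{a_\theta}+1 .
\end{equation}

Let $x,y\ge0$ lie in the unit balls of $\ell_{1/(1-a_\theta)}$ and $\ell_{1/(1-b)}$, and choose $u$ with $b<1/u<1-a_\theta$. Then $\norm{x}_u,\norm{y}_{u'}\le1$. The parts of $x$ and $y$ formed by the entries of size at most $\delta$ tend to $0$ in $\ell_u$ and $\ell_{u'}$ as $\delta\to0$, uniformly in $x,y$ and the dimensions. As an operator on $\ell_{u'}$, the matrix $A$ has norm at most $\max(d_1,d_2)$. So for a small $\delta$, not depending on the graph, these entries contribute at most $1$ to $x^tAy$.

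The number of the remaining entries is bounded in terms of $\delta$. For large girth they therefore span a forest. Root its trees, and let $\sigma_k$ be the set of children of the left vertex $k$. These sets are disjoint, so by H\"older's inequality and $a_\theta+b<1$,
$$
\sum_kx_k\sum_{l\in\sigma_k}y_l\le d_1^b\sum_kx_k\norm{y\chi_{\sigma_k}}_{1/(1-b)}\le d_1^b .
$$
In the same way the edges whose parent is a right vertex contribute at most $d_2^{a_\theta}$. This proves \eqref{girth}.

With $d_1=\lceil d_2^{a_\theta/b}\rceil$, inequality \eqref{star} gives $d_2^{(1-\theta)(a_0-a_\theta)}\le C$. This is false for large $d_2$.

\medskip\noindent\emph{Step 4: The identity excludes} (II) \emph{with $a_1+b<1\le a_\theta+b$.}
This is the diagonal test of \cite{BPR}. The $n\times n$ identity matrix $I=\EE(\varepsilon\otimes\varepsilon)$ satisfies $\norm{I}_{P_\theta}\le n^{a_\theta+b-1}$, $\norm{I}_{P_0}^*\le n^{2-a_0-b}$ and $\norm{I}_{P_1}^*\le n$. So \eqref{star} gives $n^{\theta(1-a_1-b)}\le K$, which is false for large $n$.

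\medskip\noindent\emph{Step 5: The borderline $a_1+b=1$ in} (II).
Here $s:=q_0'=p_1$ satisfies $p_0<p_\theta<s<2$. Form the operator $T$ of \eqref{test} with $E_0=E_1=\C$, $M=2$ and $\eta_k=\varepsilon_k$. For $\norm{h}_s\le1$,
$$
\int\norm{w(t)-w^+(t)}_2^2\,dt\le\sum_k|h_k|^2\sum_{j:\,2^j\le|h_k|^{-s}}2^{j(2/s-1)}\le C .
$$
Together with \eqref{large}, this shows that $\norm{T:\ell_s^n\to L_{p_\theta}}\le C$ independently of $J$.

The values of $T$ are constant on $n2^n$ atoms of equal measure. So \eqref{lp} bounds the norm of $T$ in $[\LL(\ell_s^n,L_{p_0}),\LL(\ell_s^n,L_s)]_\theta$ independently of $J$. But $L_{p_0}\Id L_1$ is contractive, so by Lemma~\ref{lower} this norm is at least $J^{\theta/s}$. This contradiction completes the case $m=2$.

\medskip\noindent\emph{Step 6: Three or more factors.}
Formula \eqref{lp} passes to the product of any subset of the factors, since this is a retract. We may thus assume that $m=3$ and $p_0^1<p_1^1$. By the case $m=2$, the exponents of the first factor are at most $2$. Each of the other two factors has exponents at most $2$, or is a fixed $\ell_q$ with $2<q<\infty$. In the latter case it contains the $\ell_2^n$ uniformly complemented, and we replace it by $\ell_2$. So \eqref{star} holds for three-dimensional arrays, with points $P_i=(a_i,b_i,c_i)\in[\frac12,1]^3$ and $a_0>a_\theta$.

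Let $N=\lceil n^{1/a_\theta}\rceil$. By \eqref{chevet} there is an $N\times n$ sign matrix $U$ with $\norm{U:\ell_2^n\to\ell_{2/a_\theta}^N}\le C\sqrt n$. Put $A_{jkl}:=U_{jk}U_{jl}$, so that $\norm{A}_2^2=Nn^2$. This array represents the bilinear map $(x,y)\mapsto Ux\cdot Uy$, the product being pointwise. By H\"older's inequality,
$$
\norm{A}_{P_\theta}\le Cn\cdot n^{b_\theta-1/2}n^{c_\theta-1/2}=Cn^{b_\theta+c_\theta}.
$$
Decomposing $A$ into its $N$ slices of rank one gives $\norm{A}_{P_1}^*\le Nn^{2-b_1-c_1}$. With independent sign vectors $\varepsilon,\varepsilon'$ we have $A=\EE\big((U\varepsilon\cdot U\varepsilon')\otimes\varepsilon\otimes\varepsilon'\big)$, whence
$$
\norm{A}_{P_0}^*\le Cn\log(2N)\,N^{1-a_0}n^{2-b_0-c_0}.
$$
Now \eqref{star} gives $N^{a_0}\le Cn\log(2N)$. Since $n\le N^{a_\theta}$ and $a_\theta<a_0$, this is false for large $n$. \qed

\end{document}
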